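\documentclass{llncs}
\usepackage{amssymb,amsmath}

\spnewtheorem{mylemma}[theorem]{Lemma}{\bf}{\it}
\newcommand{\hull}{\operatorname{hull}}
\newcommand{\Cl}{\textsc{Cleaning}}

\begin{document}

\title{Cleaning an Arbitrary Graph\\ to Obtain a Given Interval Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We study \textsc{Induced Subgraph Isomorphism} parameterized by the number
$k=|V(G)|-|V(H)|$ of vertices that must be deleted from $G$ to obtain $H$.
Marx and Schlotter proved that the problem is fixed-parameter tractable if both
$G$ and $H$ are interval graphs. We remove the assumption on $G$: for an interval
graph $H$ and an arbitrary $n$-vertex graph $G$, the problem can be solved
deterministically in time $2^{O(k\log k)}n^{O(1)}$. This also improves the
dependence on $k$ for two interval graphs, where the earlier analysis gives
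$2^{O(k^5\log k)}$.
\end{abstract}

\section{Introduction}

Finding one graph inside another is a classical task of algorithmic graph theory.
In \textsc{Induced Subgraph Isomorphism} we are given graphs $H$ and $G$, and we
look for a vertex set of $G$ that induces a copy of $H$. The problem is NP-hard on
interval graphs~\cite{ms-interval}, and even on proper interval
graphs~\cite{hhmv}. On interval graphs it is also W[1]-hard with parameter
$|V(H)|$~\cite{ms-interval}. See~\cite{kko} for recent work on other parameters.

If $H$ is almost as large as $G$, then the natural parameter is
$k=|V(G)|-|V(H)|$. With this parameter, the problem restricted to $H\in\mathcal H$
and $G\in\mathcal G$ is called \Cl$(\mathcal H,\mathcal G)$; a dash stands for the
class of all graphs. It is \emph{fixed-parameter tractable} (FPT) if it can be
solved in time $f(k)n^{O(1)}$, where $n=|V(G)|$. The case $k=0$ is \textsc{Graph
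Isomorphism}, so one considers classes $\mathcal H$ on which isomorphism is easy.

For trees and grids, no assumption on $G$ is needed: \Cl(\textsl{Tree},$-$) and
\Cl(\textsl{Grid},$-$) are FPT~\cite{ms-cleaning,dt}. The algorithm
of~\cite{ms-cleaning} for 3-connected planar $H$ requires $G$ to be planar.
Similarly, the algorithm of Marx and Schlotter~\cite{ms-interval} for interval
graphs solves only \Cl(\textsl{Interval, Interval}). It runs in time $O(f(k)n^2)$,
and composing the bounds in its analysis gives $f(k)=2^{O(k^5\log k)}$. We know of
no later improvement.

We prove that \Cl(\textsl{Interval},$-$) can be solved in time
$2^{O(k\log k)}n^{O(1)}$. This does not follow by first making $G$ an interval
graph in every minimal way, since $k$ disjoint cycles already allow $(n/k)^k$ ways.
The exponent of $n$ in our bound is a large constant, so for two interval graphs the
algorithm of~\cite{ms-interval} remains better in terms of $n$. We do not know
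whether time $2^{O(k)}n^{O(1)}$ is possible.

Our description of $G$ in Sect.~\ref{sec:main} builds on the work of Cao and
Marx~\cite{cm} and Cao~\cite{cao} on graphs without small non-interval subgraphs.
We do not use the algorithm of~\cite{ms-interval}, but we take two ideas from it:
aligning two clique orderings by refining fragments (Sect.~\ref{sec:prime}), and
locating a component by counting its occurrences as a module
(Sect.~\ref{sec:disc}). Counting alone fails if $G$ contains long cycles, which can
be cut anywhere. We overcome this with a lemma on words, which shows that there are
few possibilities for the isomorphism type of the next module to be cut off, even
if there are many for its position.

\section{Notation and preliminaries}

We identify a vertex set with the subgraph it induces. We write $N(B)$ for the set
of vertices outside $B$ that have a neighbor in $B$. Two sets \emph{touch} if they
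intersect or are joined by an edge. A set $B$ is a \emph{module} if each vertex of
$N(B)$ is adjacent to all of $B$. An \emph{atom} is a connected module $B$ such
that $N(B)$ is a clique. A graph on at least four vertices is \emph{prime} if its
only nonempty proper modules are singletons. The simplicial vertices of a prime
graph are pairwise non-adjacent and have distinct neighborhoods.

A \emph{hole} is an induced cycle of length at least four. The \emph{long claw} is
$K_{1,3}$ with every edge subdivided once. The \emph{whipping top} consists of an
induced five-vertex path, a vertex adjacent to the whole path, and a vertex adjacent
only to the middle vertex of the path. A \emph{witness} consists of an induced path
$b_0b_1\dots b_{t+1}$, a vertex $z$ with no neighbor on the path, and
\emph{centers} $c,c'$ adjacent to $z,b_1,\dots,b_t$, where $cb_0$ and $c'b_{t+1}$
are non-edges. We require that either $c=c'$ and $t\ge2$, or $cc'$, $cb_{t+1}$,
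$c'b_0$ are edges and $t\ge1$. The path $b_1\dots b_t$ is the \emph{base} and $z$
is the \emph{shallow terminal}. A graph is \emph{prereduced} if all its induced
subgraphs on at most ten vertices are interval graphs. In such a graph, every
witness has $t\ge6$.

\begin{theorem}\label{thm:known}
(1) {\rm\cite{lb}} A graph is an interval graph if and only if it has no induced
hole, long claw, whipping top, or witness. An interval graph has no asteroidal
triple, that is, three vertices any two of which are joined by a path avoiding the
closed neighborhood of the third.\\
(2) {\rm\cite[Theorem 2.1]{cm}} In a prime prereduced graph, every shallow terminal
is simplicial.\\
(3) {\rm\cite[Theorems 1.1 and 1.2]{cgs}} Suppose that a prereduced graph has no
witness, and that every vertex outside a hole has both a neighbor and a non-neighbor
on that hole. Then it is the intersection graph of closed arcs of a circle, no three
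of which cover the circle. The arcs can be found in polynomial time.\\
(4) {\rm\cite{hsu}} Up to reversal, a prime interval graph has only one ordering of
its maximal cliques in which the cliques containing any given vertex are
consecutive.\\
(5) {\rm\cite{lbooth}} Isomorphism of interval graphs can be tested in linear time.
\end{theorem}

In (3) we omitted those forbidden subgraphs of~\cite{cgs} that are too small to
occur in a prereduced graph.

Call a connected prereduced graph \emph{quasi-prime} if it has no universal vertex.
Its complement is connected, as there is no induced $C_4$. By Gallai's
theorem~\cite{gallai}, its maximal proper modules, called \emph{cells}, partition
the vertex set, and the quotient graph is prime. The cells that are simplicial in
the quotient are called \emph{letters}. The other cells are cliques, again because
there is no induced $C_4$. For a quasi-prime interval graph, number the maximal
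cliques of the quotient as in Theorem~\ref{thm:known}(4), in one of the two
\emph{directions}. Let $\lambda(C)$ and $\rho(C)$ be the numbers of the first and
the last clique containing the cell $C$. Different cells have different pairs
$(\lambda,\rho)$, and the letters are the cells with $\lambda=\rho$.

We decompose a prereduced graph $G$ into a tree of vertex sets called \emph{nodes}.
Each node $K$ is partitioned into a \emph{frame} $F(K)$ and some letters. The
components of a letter are its \emph{members}, and the members of the letters of $K$
are the children of $K$. The root is $V(G)$, with empty frame and the single letter
$V(G)$. If any other node has universal vertices, then they form its frame, and the
rest, if nonempty, is its only letter. Otherwise the node is quasi-prime, its
letters are as above, and its other cells form the frame. We use two properties.

\begin{description}
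\item[(D1)] Every letter is a module of $G$ whose neighborhood is a clique, so its
members are atoms. Different letters of a node do not touch and have different
neighborhoods.
\item[(D2)] An atom $B\subseteq K$ of $G$ that meets $F(K)$ is obtained from $K$ by
deleting zero or more universal vertices of $K$.
\end{description}

Property (D1) follows by induction from the root. For (D2), if $K$ is quasi-prime
and $B\ne K$, then $B$ lies in a cell whose neighborhood is not a clique, which is
impossible. Otherwise $B$ contains a universal vertex of $K$, so $K\setminus B$ is
a subset of the clique $N(B)$.

The \emph{type} of a vertex set is its isomorphism class if it induces an interval
graph. Every other vertex set has a type of its own.

\section{Cleaning an arbitrary graph}\label{sec:main}

Let $H$ be an interval graph and $G$ an arbitrary graph on $n$ vertices. Fix
$k=\max\{2,|V(G)|-|V(H)|\}$. A \emph{solution} is a set $S$ with $G-S\cong H$.

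The algorithm has two phases. The first one branches until every node of $G$ can be
drawn on a circle, apart from at most $k$ exceptional letters. The second one fills
a table that records which parts of $H$ occur in which parts of $G$. To
\emph{guess} something means to try all possibilities. Every set is checked before
it is stored in the table, so it is enough to show that some sequence of guesses
succeeds.

\begin{theorem}\label{thm:main}
\Cl(\textsl{Interval},$-$) can be solved deterministically in time
$2^{O(k\log k)}n^{O(1)}$.
\end{theorem}

\subsection{Some structural observations}

\begin{mylemma}\label{lem:atoms}
Let $G$ be prereduced and $|S|\le k$. In a family of pairwise non-touching atoms of
$G-S$, at most $2k$ sets are not atoms of $G$.
\end{mylemma}

\begin{proof}
Let $B$ be an atom of $G-S$ but not of $G$. Either some $s\in S$ is adjacent to only
a part of the connected set $B$, or $B$ is a module of $G$ with two non-adjacent
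neighbors, one of them in $S$. In both cases there is an induced path $sax$ with
$s\in S$ and $a\in B$. Suppose that three sets of the family give paths $sa_ix_i$
with the same $s$. For $i\ne j$, an edge $x_ia_j$ would give an induced $C_4$, and
then an edge $x_ix_j$ would give an induced $C_5$. So the three paths form a long
claw, a contradiction.
\qed
\end{proof}

The next lemma is a form of the structure found in~\cite{cm,cao}. We include a proof
of the exact statement that we need.

\begin{mylemma}\label{lem:structure}
Let $Q$ be a prime prereduced graph and $\Sigma$ the set of its shallow terminals.
Every $z\in\Sigma$ is the shallow terminal of a witness in which each base vertex is
adjacent to all of $N(z)$. Moreover, Theorem~\ref{thm:known}(3) applies to
$Q-\Sigma$.
\end{mylemma}

\begin{proof}
Take a witness for $z$ with a shortest base, and let $x\in N(z)$ miss a base vertex.
As $z$ is simplicial, $x$ is adjacent to the centers. If $x$ misses the whole base,
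then it also misses $b_0$ and $b_{t+1}$, since there is no induced $C_4$. Then
$x\in\Sigma$, so $x$ and $z$ are adjacent simplicial vertices, which is impossible.

So let $b_i\dots b_j$ be a maximal subpath of the base inside $N(x)$. By symmetry,
assume $i>1$. If $x$ is adjacent to $b_{j+1}$, then $j=t$, and $x,c'$ are the
centers of a witness for $z$ with base $b_i\dots b_t$. If $x$ misses $b_{j+1}$ and
$i<j$, then $x$ is the center of a witness for $z$ with base $b_i\dots b_j$. Both
bases are too short. In the remaining case $i=j$. If $j<t$, then
$z,x,b_{j-2},\dots,b_{j+2}$ induce a long claw. If $j=t$, then
$z,x,b_t,b_{t-1},b_{t-2},c',b_{t+1}$ induce a whipping top. This proves the first
claim.

Let $O$ be a hole of $Q$, let $D$ be the set of vertices adjacent to all of $O$, and
let $R$ be the component of $Q-D$ containing $O$. Let $y\in R\setminus O$ have a
neighbor on $O$. As all holes have at least eleven vertices, $O$ contains an induced
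path $h_{-1}h_0\dots h_{j+2}$ on which the neighbors of $y$ are exactly
$h_1,\dots,h_j$, with $j\geq 1$. Every $v\in D$ is adjacent to $y$: otherwise we get
a whipping top if $j=1$, a six-vertex witness if $j=2$, and a $C_4$ if $j\ge3$.

Let $x$ be a neighbor of $y$ with no neighbor on $O$. Then $j\ge3$, since $j=1$
gives a long claw and $j=2$ a six-vertex witness. Hence $x\in\Sigma$. Every
$v\in D$ is adjacent to $x$, as otherwise $h_0,h_1,y,h_j,h_{j+1},v,x$ induce a
whipping top. Since all such $x$ are simplicial, no vertex is at distance three from
$O$ in $R$. Thus $R$ is a module, so $R=V(Q)$ and $D=\emptyset$. We have also shown
that every vertex with no neighbor on $O$ is in $\Sigma$. Finally, $Q-\Sigma$ has no
witness by definition.
\qed
\end{proof}

Witnesses with a shortest base can be found by trying all $z,c,c',b_0,b_{t+1}$ and
computing shortest paths.

A letter of a quasi-prime node is \emph{floating} if it is a shallow terminal of the
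quotient. All other letters are \emph{fixed}. A vertex of a node $K$ is \emph{fixed}
(in $K$) if it is not in a floating letter of $K$. For each node $K$ we choose a
circle, a closed arc $I(u)$ for each $u\in F(K)$, and distinct points for the fixed
letters, such that:
\begin{itemize}
\item two frame vertices are adjacent if and only if their arcs meet;
\item the point of a fixed letter lies exactly in the arcs of its neighbors in $K$;
\item no three arcs cover the circle.
\end{itemize}
This is trivial unless $K$ is quasi-prime. In that case we apply
Lemma~\ref{lem:structure} to the quotient. The arcs meeting a given arc cannot cover
the circle, so they behave like intervals. In particular, the arcs of a clique have
a common point, and so the arc of a simplicial vertex can be shrunk to a point.
Nodes that are interval graphs have no floating letters. We give isomorphic
non-root nodes of this kind the same representation.

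For each floating letter $M$ of $K$, fix a witness as in Lemma~\ref{lem:structure},
and realize it in $G$ by choosing a vertex from each of its cells. Its base and
centers lie in $F(K)$. View the arcs meeting $I(c)$ as intervals. The \emph{gap} of
$M$ is the open interval between $I(b_1)$ and $I(b_t)$. It lies in the arc of every
neighbor of $M$ in $K$, and it is covered by $I(b_2),\dots,I(b_{t-1})$.

Given $S\subseteq V(G)$, a \emph{slot} for $M$ is a point of its gap that lies in no
arc of $F(K)\setminus(S\cup N(M))$. We call $S$ \emph{tame} if $|S|\le k$, the graph
$G-S$ is an interval graph, and every floating letter has a slot.

\begin{mylemma}\label{lem:pre}
In time $k^{O(k)}n^{O(1)}$ we can list $k^{O(k)}$ prereduced induced subgraphs of
$G$, each with at most $k$ floating letters in total, such that if $G$ has a
solution, then one of them has a tame solution.
\end{mylemma}

\begin{proof}
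If there is a non-interval induced subgraph on at most ten vertices, we branch on
deleting one of its vertices. So assume that $G$ is prereduced, and let $S$ be a
solution. The \emph{guards} of a floating letter $M$ are the vertices
$z,c,c',b_0,b_1,b_2,b_{t-1},b_t,b_{t+1}$ of its witness.

If $S$ avoids the guards of $M$, then $M$ has a slot. Indeed, otherwise the arcs of
$F(K)\setminus(S\cup N(M))$ cover the gap, so $G-S-N[z]$ contains a path from $b_0$
to $b_{t+1}$. Together with the paths $zc'b_1b_0$ and $zcb_tb_{t+1}$, this makes
$z,b_0,b_{t+1}$ an asteroidal triple of $G-S$. The slot lies in the arc of some
$s_M\in\{b_2,\dots,b_{t-1}\}$, and $s_M\in S$ by the definition of a slot. Thus
$s_M$ is not a guard. So it misses $b_1$ and $b_t$, and its arc lies inside the gap.

Suppose that there are more than $k$ floating letters. Take $k+1$ of them. Let $D$
contain their guards and, for any two of them $M,M'$ in the same node, a vertex of
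the symmetric difference of $N(M)$ and $N(M')$. If $S$ avoids $D$, then $s_M=s_{M'}$
for two of the letters. They belong to the same node, and both slots lie in both
gaps. The vertex chosen for $M,M'$ then covers both slots, although it is adjacent
to only one of the letters. This contradiction shows that $S$ meets $D$, and we
branch on deleting one of its $O(k^2)$ vertices.

If there are at most $k$ floating letters, we output the current graph, and we also
branch on deleting one of the at most $9k$ guards. After each deletion we recompute
the decomposition. The search stops at depth $|V(G)|-|V(H)|$.
\qed
\end{proof}

From now on, $G$ is prereduced and has at most $k$ floating letters.

\subsection{Windows}

The endpoints of arcs and the points of fixed letters cut the circle of a node $K$
into open arcs. Choose a point in each, and call these points \emph{origins}. After
cutting the circle at an origin, every frame vertex $u$ whose arc avoids the origin
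has an interval $[l(u),r(u)]$. For a vertex $u$ of a fixed letter, let $l(u)=r(u)$
be the point of the letter. A \emph{box} is a product of two closed intervals,
possibly empty.

A \emph{plain window} of $K$ is given by an origin, a box, and a set of floating
letters of $K$. It consists of these letters and of all fixed vertices $u$ that have
an interval with $(l(u),r(u))$ in the box. Its \emph{trimmed} version is obtained by
deleting the vertices of $F(K)$ that are universal in it. A \emph{window} is a plain
or a trimmed window. There are $2^kn^{O(1)}$ windows. Each consists of some frame
vertices and some whole letters of $K$, which we call its frame and its letters.

A window $W$ \emph{fits} $S$ if every vertex outside $W\cup S$ is adjacent to all or
none of $W$. Let $S$ be tame. The arcs of $F(K)\setminus S$ miss some origin, as a
minimal cover of the circle would be a hole. Let $K^S$ be the largest plain window
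with this origin. Then $K^S$ fits $S$ and $K^S\setminus S=K\setminus S$.

In the analysis, we place each floating letter at one of its slots. The slots form
an open set, so we can keep all letters and origins at distinct points. Now every
vertex of a window has an interval, and the following holds.
\begin{description}
\item[(R)] Adjacent vertices have intersecting intervals. Conversely, if the
intervals of a frame vertex $u$ and another vertex $v$ intersect, and $v$ is fixed
or $u\notin S$, then $u$ and $v$ are adjacent.
\end{description}

In the next two lemmas, $S$ is tame, $W$ is a window of $K$ that fits $S$, and
$A=W\setminus S$. The first lemma is analogous to the order-preservation property
of Q-nodes in~\cite{ms-interval}.

\begin{mylemma}\label{lem:order}
Suppose that $A$ is quasi-prime and meets $F(K)$. For every letter $Y$ of $W$ that
meets $A$, the set $Y\setminus S$ lies in a letter of $A$. For one of the two
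directions, all vertices $u\in C$ and $v\in C'$ in different cells of $A$ satisfy
\begin{gather}
l(u)\le r(v)\iff\lambda(C)\le\rho(C'),\label{eq:adj}\\
\lambda(C)<\lambda(C')\Rightarrow l(u)<l(v),\qquad
\rho(C)<\rho(C')\Rightarrow r(u)<r(v).\label{eq:mono}
\end{gather}
\end{mylemma}

\begin{proof}
The set $Y\setminus S$ is a proper module of $A$, so it lies in a cell. The
neighbors of this cell in $A$ lie in the clique $N(Y)$, so the cell is a letter.

Hence, by (R), choosing one vertex from each cell gives an interval representation
of the quotient. Let $q_j$ be a common point of its $j$th maximal clique. By
Theorem~\ref{thm:known}(4), we have $q_1<q_2<\cdots$ for one direction. This
direction does not depend on the chosen vertices: if we change one of them, then two
of the others are non-adjacent and keep their order. This gives \eqref{eq:adj}. If
$\lambda(C)<\lambda(C')=j$, take a cell that lies in clique $j-1$ but not in clique
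$j$. Its vertex $x$ satisfies $l(u)\le q_{j-1}\le r(x)<l(v)$. The claim for $\rho$
is symmetric.
\qed
\end{proof}

For $B\subseteq A$, the \emph{span} of $B$ is the smallest interval containing all
intervals of $B$. Let $\hull(B)$ be the plain window given by the origin of $W$, the
smallest box containing the fixed vertices of $B$, and the floating letters that
meet $B$. All intervals of $\hull(B)$ lie in the span of $B$.

\begin{mylemma}\label{lem:hull}
Suppose that one of the following holds:\\
(a) $B$ is a component of $A$ that meets $F(K)$, and $W$ is plain or $B\ne A$;\\
(b) $A$ is quasi-prime and meets $F(K)$, and $B$ is a letter of $A$.\\
Then $\hull(B)\subseteq W$, $\hull(B)\setminus S=B$, and $\hull(B)$ fits $S$.
\end{mylemma}

\begin{proof}
Let $v\in A\setminus B$. In case (a), the span of $B$ is the union of the intervals
of its frame vertices, so by (R) the interval of $v$ avoids the span. In case (b),
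the same holds by \eqref{eq:adj} if $v$ is not adjacent to $B$. Such a vertex $v$
does not touch $\hull(B)$. If $v$ is adjacent to $B$ in case (b), then it is a frame
vertex. It lies outside the box of $B$ by \eqref{eq:mono}, and it is adjacent to all
of $\hull(B)$ by \eqref{eq:adj} and (R).

It remains to show $\hull(B)\subseteq W$. This is clear if $W$ is plain. Otherwise,
the interval of some $v\in A$ avoids the span of $B$. Every vertex removed by
trimming is adjacent to $v$, so it is not in $\hull(B)$.
\qed
\end{proof}

\subsection{Reduction rules}\label{sec:rules}

A \emph{pattern} is the empty graph, a letter in the decomposition of $H$, or a node
of $H$ with zero or more of its universal vertices deleted. There are $O(n)$
patterns up to isomorphism. The components of a pattern and the letters of a
quasi-prime pattern are again patterns, and so is a pattern minus a universal
vertex.

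The table has an entry $(X,W)$ for every pattern $X$ and window $W$ with
$|X|\le|W|\le|X|+k$. To \emph{fill} the entry means to store a subset of $W$
isomorphic to $X$. We guarantee the following.
\begin{description}
\item[$(*)$] If there is a tame set $S$ such that $W$ fits $S$ and
$W\setminus S\cong X$, then the entry $(X,W)$ gets filled.
\end{description}
We process the entries by increasing $|X|$, and for equal $|X|$ from the leaves of
the decomposition of $G$ to the root. Entries with empty $X$ are trivial. Consider
another entry $(X,W)$, where $W$ is a window of $K$, and assume $(*)$ for all
earlier entries. Let $S$ be as in $(*)$ and let $A=W\setminus S$.

\medskip\noindent
{\bf Rule 1. Connected $A$ avoiding the frame.} Here $A$ lies in a member $K'$ of a
letter of $W$, so the entry $(X,(K')^S)$ is filled. It suffices to check whether a
set stored earlier for $X$ lies in $W$.

\medskip\noindent
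{\bf Rule 2. Universal vertex.} Suppose that $A$ meets $F(K)$ and has a universal
vertex. Let $U$ be the set of frame vertices universal in $A$. It is nonempty: if a
universal vertex lies in a letter $Y$, then every frame vertex of $A$ lies in the
clique $N(Y)$ and is universal too. Let $W_0$ be the plain window from which $W$
comes. Then $W_1=W_0\cap\bigcap_{u\in U}N[u]$ is a plain window. Its trimmed version
$W'$ lies in $W$, satisfies $W'\setminus S=A\setminus U$, and fits $S$. We guess
$W_1$ and $|U|$, look up the entry for $W'$ and $X$ minus $|U|$ universal vertices,
and add any $|U|$ vertices of $(W\cap W_1)\setminus W'$.

\medskip
Two cases remain: $A$ is quasi-prime and meets $F(K)$, or $A$ is disconnected.

\section{The quasi-prime case}\label{sec:prime}

We first solve an abstract problem. We are given a multiset $V$ of intervals and a
set of cells with distinct pairs $(\lambda(C),\rho(C))$, where
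$\lambda(C)\le\rho(C)$. Each cell has a \emph{demand} $n_C\ge1$ and a list of
$n_C$-element subsets of $V$. A \emph{selection} chooses pairwise disjoint sets
$B_C$ from the lists such that \eqref{eq:adj} holds for all $u\in B_C$,
$v\in B_{C'}$ with $C\ne C'$. It is \emph{monotone} if \eqref{eq:mono} holds as
well. As in the 2-SAT algorithm of Even, Itai and Shamir~\cite{eis}, we follow the
consequences of a trial assumption, and we keep them if they do no harm.

\begin{mylemma}\label{lem:select}
If $|V|-\sum_Cn_C\le k$ and a monotone selection exists, then a selection can be
found in time $k^{O(k)}$ times a polynomial of the input size.
\end{mylemma}

\begin{proof}
A \emph{state} consists of two partitions of the set of all cells and intervals,
into \emph{left fragments} and into \emph{right fragments}. A selection
\emph{respects} the state if each $B_C$ lies in both fragments containing $C$. The
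\emph{excess} of a fragment is its number of intervals minus the total demand of its
cells. A fragment is \emph{tight} if its excess is zero and \emph{loose} if it is
positive. A branch fails if an excess becomes negative. A left (right) fragment is
\emph{narrow} if its cells have at most one value of $\lambda$ (of $\rho$). Let
$\kappa$ be the current value of $|V|-\sum_Cn_C$, and define the measure
\[
\mu=5\kappa-\#\{\text{loose fragments}\}-\#\{\text{narrow loose fragments}\}.
\]
There are at most $2\kappa$ loose fragments, so $0\le\mu\le5k$. Splitting a fragment
never increases $\mu$, and it decreases $\mu$ if both parts are loose. Discarding an
interval also decreases $\mu$, since at most two fragments become tight.

\smallskip\noindent
{\bf Propagation.} A monotone selection respecting the state is determined on a
tight fragment. In a left fragment, sorting by $l$ distributes the intervals among
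the values of $\lambda$, and then sorting by $r$ distributes them among the cells.
Right fragments are symmetric. While a tight fragment contains an unsettled cell
$C$, we \emph{settle} $C$ by computing $B_C$ in this way, and we do the following.
Minima and maxima are taken over $B_C$.
\begin{itemize}
\item Split every left fragment in two. One part gets the cells with
$\lambda\le\rho(C)$ and the intervals $u$ with $l(u)\le\max r$.
\item Split every right fragment in two. One part gets the cells with
$\rho\ge\lambda(C)$ and the intervals $u$ with $r(u)\ge\min l$.
\item Discard every $u\notin B_C$ with $\min r<l(u)\le\max r$ or
$\min l\le r(u)<\max l$.
\end{itemize}
At the end we check that the computed sets form a selection for the settled cells
that respects the state and uses no discarded interval. If not, the branch fails.
Otherwise we remove the settled cells and their sets. This empties the tight
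fragments, which we drop, and does not change the excess of the others.

By \eqref{eq:adj}, a monotone selection respecting the old state restricts to one
respecting the new state. Conversely, the three operations enforce \eqref{eq:adj}
between settled and unsettled cells. So every selection respecting the new state
extends to the settled cells.

\smallskip\noindent
{\bf Branching.} We start with one left and one right fragment, and propagate.
Suppose that some fragment, say a left one, is not narrow. Consider its cells with
the smallest $\lambda$, and let $D$ be their total demand. For each $e$ from $0$ to
the excess, \emph{option $e$} splits off these cells together with the first $D+e$
intervals of the fragment in the order of $l$, and then propagates. By
\eqref{eq:mono}, a monotone selection respecting the state survives in one of the
options. Every option $e\ge1$ creates a narrow loose fragment, so it fails or
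decreases $\mu$. If option $0$ also fails or decreases $\mu$, we branch into all
options.

Otherwise we continue with option $0$ alone. To justify this, let $(B_C)$ be any
monotone selection respecting the state before the step. Since $\mu$ did not
decrease, no interval was discarded, and each fragment was changed only by
repeatedly splitting off a tight part from its loose part. We claim that at all
times, a cell $C$ in the loose part has $B_C$ in the loose part. Suppose that this
holds, and that a tight part with $D'$ intervals is split off, say from the
beginning of a left fragment. The cells split off have total demand $D'$. If $C$
remains, then by \eqref{eq:mono} every $u\in B_C$ has larger $l$ than all $D'$
intervals selected for those cells. So $u$ is not among the first $D'$ intervals,
and it remains too. The other cases are symmetric, which proves the claim. Every
unsettled cell lies in loose parts on both sides, and every removed interval lies in
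a tight part. Thus the restriction of $(B_C)$ respects the new state. This step
removes at least one cell.

\smallskip\noindent
{\bf Final step.} Suppose that all fragments are narrow. Let $V_C$ be the set of
intervals lying in both fragments of $C$. These sets are disjoint, so the numbers
$d_C=|V_C|-n_C$ sum to at most $k$. The branch fails if one of them is negative.
There are at most $(d_C+1)^4$ possibilities for the smallest box containing $B_C$,
hence at most $16^k$ for all cells together. We guess the boxes and take any listed
subset of $V_C$ inside the box of $C$. Condition \eqref{eq:adj} passes from sets to
their smallest boxes, so we obtain a selection.

Along any path of the search there are at most $5k$ branchings, each into at most
$k+1$ options.
\qed
\end{proof}

\begin{mylemma}\label{lem:prime}
If $A$ is quasi-prime and meets $F(K)$, then the entry $(X,W)$ can be filled in time
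$k^{O(k)}n^{O(1)}$.
\end{mylemma}

\begin{proof}
Identify the cells of $X$ with those of $A$. We guess the direction in
Lemma~\ref{lem:order}, the order of the slots of the floating letters of $W$, and
which of these letters meet $A$.

Next we find the cell that contains $M\setminus S$, for each floating letter $M$
meeting $A$. Among the vertices of $N(M)\cap A$, let $u$ have the largest $l$ and
$u'$ the smallest $r$. There are $k+1$ possibilities for each. Write $\lambda(v)$
and $\rho(v)$ for the values of the cell of $v$. By \eqref{eq:mono}, the cells
adjacent to the cell of $M\setminus S$ are exactly the non-letter cells $C$ with
$\lambda(C)\le\lambda(u)$ and $\rho(C)\ge\rho(u')$. As letters have distinct
neighborhoods, $\lambda(u)$ and $\rho(u')$ determine the cell. Again by
\eqref{eq:mono}, $\lambda(u)$ is the $\nu$th smallest value of $\lambda$ over the
vertices of $X$, where $\nu=|\{v\in A\mid l(v)\le l(u)\}|$. We obtain $\nu$ by
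guessing how many slots are at most $l(u)$, and how many $v\in W\cap S$ have
$l(v)\le l(u)$. The value $\rho(u')$ is found symmetrically. This gives $k^{O(1)}$
possibilities for each floating letter.

Let $M_C$ be the union of the floating letters assigned to the cell $C$. A set
$E\subseteq W$ isomorphic to $C$ is \emph{eligible} for $C$ if
\begin{itemize}
\item[(i)] its non-fixed vertices lie in $M_C$, and $E\subseteq F(K)$ unless $C$ is
a letter;
\item[(ii)] for each $C'\ne C$, every vertex of $E$ is adjacent to all or none of
$M_{C'}$, according to whether $C$ and $C'$ are adjacent.
\end{itemize}
The \emph{candidates} for a letter $C$ are the eligible sets stored for the pattern
$C$. For any other cell $C$, we take from each box $|C|$ arbitrary frame vertices of
$W$ satisfying (ii), and keep them as a candidate if they form an eligible set.

Every cell $C$ of $A$ has a candidate $E_C$ whose fixed vertices lie in the smallest
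box containing the fixed vertices of $C$. If $C$ is a letter, take the set stored at
$(C,\hull(C))$. It exists by Lemma~\ref{lem:hull} and $(*)$, and it satisfies (ii)
because the letters of $A$ have disjoint spans. If $C$ is not a letter, then it is a
clique of frame vertices satisfying (ii), and all frame vertices in its box are
pairwise adjacent.

The fixed parts of the sets $E_C$ inherit \eqref{eq:adj} and \eqref{eq:mono}. So the
sets $E_C$ are disjoint, and they cover all but at most $k$ vertices of $W$. We
guess the number $n_C$ of fixed vertices of $E_C$. It equals $|C|$ if
$M_C=\emptyset$, and it has at most $k+1$ possible values for each of the at most
$k$ other cells. We apply Lemma~\ref{lem:select} to the fixed vertices of $W$ and
the cells with $n_C>0$. The list of $C$ contains the fixed parts of size $n_C$ of
its candidates. Extend each selected set to a candidate, and if $n_C=0$, take any
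candidate without fixed vertices. By \eqref{eq:adj}, (R), (i) and (ii), the union of
these candidates is isomorphic to $X$.
\qed
\end{proof}

\section{The disconnected case}\label{sec:disc}

Now let $A=W\setminus S\cong X$ be disconnected. It is a module of $G-S$, and there
is no induced $C_4$, so its components are atoms of $G-S$. There may be many of
them. We will divide them into $O(k)$ groups, and then find a place for each group.

We define \emph{hosts} recursively, starting with the host $W$. A letter $Y$ of a
host is \emph{free} if $N(Y)\cap A=\emptyset$. A member of a free letter is
\emph{intact} if it avoids $S$, and otherwise it is a host. Every component of $A$
is either an intact member, or it lies in a host and meets the frame of this host.
In the second case we call it a \emph{piece} of the host. For a host $K'\ne W$,
spans and hulls are taken in the window $(K')^S$. By (R), the spans of the pieces of
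a host are disjoint and contain no point of its free letters.

\begin{mylemma}\label{lem:few}
There are $O(k)$ hosts, free letters, and pieces.
\end{mylemma}

\begin{proof}
A host other than $W$ that has a free letter has a frame vertex in $S$. The hosts
other than $W$ that have no free letter are disjoint, and they meet $S$. So there
are at most $2k+1$ hosts. A vertex outside $S$ is a neighbor of all or none of the
free letters of a host, since $W$ fits $S$. By (D1), the points of the fixed free
letters are therefore distinguished by the arcs of $S$. So a host with node $K'$ has
$O(1+|S\cap F(K')|)$ fixed free letters. At most $k$ letters are floating. Finally,
at most $2k$ pieces are not atoms of $G$ by Lemma~\ref{lem:atoms}, and each host has
at most one piece that is an atom of $G$ by (D2).
\qed
\end{proof}

We may change $S$ inside $W$, as long as $W\setminus S\cong X$ and every vertex
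leaving $S$ lies in a node that is an interval graph. Indeed, $W$ still fits $S$,
the graph $G-S$ does not change up to isomorphism, and all slots remain valid. We
use this to ensure the following.
\begin{description}
\item[(N)] No host other than $W$ is isomorphic to a piece.
\end{description}
Suppose that $\varphi$ is an isomorphism from such a host $K'$ to a piece $B$. Since
$|K'\setminus S|<|B|$, the sets $K'$ and $B$ do not touch. Replace $S\cap K'$ by
$\varphi(S\cap K')$. This is an allowed change, and it makes the node $K'$ disjoint
from $S$. A node that was disjoint from $S$ and meets $B$ lies in a letter of the
host of $B$, so it is a proper subset of $B$. Hence the vector that counts the nodes
disjoint from $S$, by decreasing size, increases lexicographically. After finitely
many changes, (N) holds.

A \emph{swap} moves $S\cap K'$ from a host $K'\ne W$ to an isomorphic intact member,
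along an isomorphism. The hosts, free letters and pieces inside $K'$ move with it,
so a swap preserves (N).

\subsection{Identifying the free letters}\label{sec:identify}

We \emph{identify} free letters one by one. The algorithm learns only the type of an
identified letter, not its position. A host is \emph{known} if it is $W$ or a member
of an identified letter, and we only identify letters of known hosts. The
\emph{pool} is the multiset of types of those components of $A$ that are not intact
members of identified letters. Initially it is given by the components of $X$.

When a letter $Y$ is identified, its \emph{bundle} is the largest multiset of types
contained both in the pool and among the members of $Y$. We remove the bundle from
the pool. By swaps, we may assume that the intact members of $Y$ are exactly the
lexicographically first set of members realizing the bundle. Indeed, if a member of
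$Y$ is a host, then by (N) every component of its type in the pool is an intact
member of $Y$ or of another unidentified free letter. These swaps do not affect the
frames, pieces, or previously identified letters of known hosts. The other members
of $Y$ are the new known hosts. As nodes of the same type have the same
representation, the algorithm can work with a copy of each of them.

For each known host $Z$, we keep a set $S_Z\subseteq S$ of its frame vertices and a
cyclic \emph{list}, both initially empty. The list contains the types of the
identified fixed letters of $Z$ and of some pieces of $Z$, in their order around the
circle. For a quasi-prime piece, it also records the direction given by
Lemma~\ref{lem:order}, applied to the hull of the piece.

For a connected pattern $\tau$, the \emph{weight} $w_\tau(B)$ of a vertex set $B$ is
the maximum number of pairwise non-touching atoms of the graph $G[B]$ isomorphic to
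$\tau$. It can be computed from the decomposition of $G[B]$. By (D2), a node has
weight one if deleting some of its universal vertices gives $\tau$, and otherwise
its weight is the sum of the weights of its children.

The following lemma is proved in Sect.~\ref{sec:next}.

\begin{mylemma}\label{lem:next}
Let $Z$ be a known host whose free floating letters are all identified, and whose
list includes every piece of $Z$ that contains an induced copy of $\tau$. Suppose
that an unidentified free letter of $Z$ has positive weight. Then we can compute in
polynomial time $(k\log n)^{O(1)}$ answers, one of which is either the type of an
unidentified free letter of $Z$, or a frame vertex of $Z$ in $S\setminus S_Z$.
\end{mylemma}

We repeat the following round, each time guessing the first step that applies.
\begin{enumerate}
\item If all components in the pool are pieces, stop.
\item If a known host has an unidentified free floating letter, guess this letter
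and identify it.
\item Otherwise, sort the distinct types in the pool by non-increasing size. Let
$\tau$ be the first one that is the type of an intact member in the pool. This
member lies in an unidentified free letter of some known host $Z$, and that letter
has positive weight. All earlier types are types of pieces, so $\tau$ is among the
first $O(k)$ types. The same holds for every piece that contains a copy of $\tau$.
Guess $\tau$ and $Z$. Add to the list of $Z$ its missing pieces that contain a copy
of $\tau$, guessing the type, direction and place of each. Then guess the correct
answer of Lemma~\ref{lem:next}. If it is a vertex, add it to $S_Z$. If it is a type,
identify the letter and guess its place in the list.
\end{enumerate}

Each round but the last finds a new free letter or a new vertex of $S$, and each
piece is listed at most once. By Lemma~\ref{lem:few}, the correct branch makes
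$O(k)$ guesses, and we abandon longer branches. Each guess has $(k\log n)^{O(1)}$
possibilities. At the end of the correct branch, $X$ is the disjoint union of $O(k)$
pieces and $O(k)$ nonempty bundles, all known up to isomorphism. We call them
\emph{items}, and we abandon branches with more items.

\subsection{Placing the items}

The \emph{candidates} for a piece are the subsets of $W$ stored in the table for its
pattern. The candidates for a bundle are obtained by taking, in each letter of the
decomposition of $G$ contained in $W$, the union of the lexicographically first set
of members realizing the bundle, if there is one. Pairwise non-touching candidates,
one for each item, together form a copy of $X$.

Such a choice exists in the correct branch. For a bundle, take the intact members of
its letter. For a piece $B$, take the set stored at $(B,\hull(B))$, which exists by
Lemma~\ref{lem:hull} and $(*)$. By (R), the hulls of the pieces of a host and the
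free letters of this host are pairwise non-touching. So are the members of a letter.
Hence the chosen sets are pairwise non-touching.

We find a choice by dynamic programming, as for independent packings in~\cite{dms}.
We first build a tree decomposition of $G$. For each node $K'$, fix an origin $o$,
and give each floating letter an arbitrary point of its gap. Form a path with one
bag for each point $p$ that is $o$, an endpoint of an arc, or the point of a letter,
in order from $o$. This bag consists of $N(K')$ and the frame vertices whose arcs
contain $p$ or $o$. For each letter $Y$, add the bag $N(Y)$, and join it to the bag
of its point and to one bag on the path of each member. Every bag is the union of
two cliques.

Assign a subtree to each candidate. For a piece, it consists of the bags that meet
the candidate. For a union of members of $Y$, it consists of the bag $N(Y)$ and all
bags of these members and their descendants. Touching candidates have intersecting
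subtrees. In the choice described above, each bag lies in the subtrees of at most
two pieces. It also lies in the subtree of at most one bundle, because the bundles
are disjoint and come from different letters.

So it suffices to consider choices with at most three subtrees through each bag. For
a bag, a state consists of these at most three candidates, which must not touch, and
of the set of items whose subtrees lie strictly below the bag. Processing the tree
from the leaves, one child at a time, takes $2^{O(k)}n^{O(1)}$ time. We have proved:

\begin{mylemma}\label{lem:disc}
If $A$ is disconnected, then the entry $(X,W)$ can be filled in time
$(k\log n)^{O(k)}n^{O(1)}$.
\end{mylemma}

\subsection{Running time analysis}

We can now prove Theorem~\ref{thm:main}. For each graph listed by
Lemma~\ref{lem:pre}, we compute the table. Rules 1 and 2 and Lemmas \ref{lem:prime}
and~\ref{lem:disc} establish $(*)$ for every entry. The graph $H$ is a pattern, and
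the whole vertex set is a window of the root that fits every set. So if there is a
solution, then we find a copy of $H$ in one of the listed graphs.

There are $k^{O(k)}$ graphs, each with $2^kn^{O(1)}$ entries, so the total time is
$(k\log n)^{O(k)}n^{O(1)}$. If $\log n\le k^2$, then $(\log n)^k\le k^{2k}$.
Otherwise $(\log n)^k\le(\log n)^{\sqrt{\log n}}=O(n)$. Thus the running time is
$2^{O(k\log k)}n^{O(1)}$.

\subsection{The proof of Lemma~\ref{lem:next}}\label{sec:next}

We begin with a lemma on words. It is in the spirit of the structure theorems of
approximate pattern matching~\cite{ckw}, which say that many occurrences force
periodicity. In our setting, one error may destroy an arbitrarily long block.

Let $T$ be a word of length at most $n$ whose positions are partitioned into
intervals called \emph{blocks}. Let $P$ be a word indexed so that $P[-1]$ is its
last symbol, and let $d\ge1$. A position $e$ of $T$ is a \emph{$d$-match} if we can
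mark at most $d$ blocks such that the following holds. For every maximal interval
$J$ of unmarked positions before $e$, there is an integer $\varepsilon$ with
$|\varepsilon|\le d$ and $T[x]=P[x-e+\varepsilon]$ for all $x\in J$. This can be
tested in polynomial time by dynamic programming over the blocks, keeping the
current $\varepsilon$ and the number of marks.

\begin{mylemma}\label{lem:words}
If some $d$-matches lie in different blocks and carry different symbols of $T$, then
their number is $O(d^4\log^2n)$.
\end{mylemma}

\begin{proof}
Let $a=4d+2$.

\smallskip\noindent
{\bf Claim.} For each $h\ge1$ there is a number $L(h)=O(d^2h\log n)$ with the
following property. Every set $E$ of $L(h)$ matches in different blocks contains
$e<e^+$ such that $|E\cap(e,e^+]|=a$ and, with $\delta=e^+-e$, for every
$e'\in E\cap(e,e^+]$ there are an interval $J$ and an integer $|\eta|\le2d$
satisfying:
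\begin{itemize}
\item $T[x]=T[x+e'-e+\eta]$ for all $x\in J$, with both positions in
$[\min E,\max E]$;
\item $|J|\ge h\delta/2$, and $J$ contains $h$ elements of $E$ at mutual distance at
least $\delta/2$.
\end{itemize}

To prove the claim, let $m=16d+(16d+1)h$. Take every $a$th element of $E$, and
consider the half-open intervals between consecutive elements taken. Choose $L(h)$
so that there are more than $m(\log_2n+2)$ intervals. One of them, say $[e,e^+)$ of
length $\delta$, is immediately preceded by $m$ intervals $J_1,\dots,J_m$ of length
at least $\delta/2$. Otherwise, starting from the last interval and going back at
most $m$ places at a time, we could halve the length more than $\log_2n$ times.

Fix $e'$. Call $J_i$ \emph{spoiled} if $i=1$, or $i>m-3$, or a block marked for $e$
or $e'$ meets $J_{i-1}\cup\dots\cup J_{i+3}$. A block contains at most one element
of $E$, so it meets at most two consecutive intervals and spoils at most six. Hence
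at most $12d+4\le16d$ intervals are spoiled, and some $h$ consecutive ones are not.
Let $J$ be their union. Let $J^+$ be $J$ extended by one interval to the left and
three to the right. For suitable $\varepsilon,\varepsilon'$, we have
$T[x]=P[x-e+\varepsilon]$ and $T[y]=P[y-e'+\varepsilon']$ for all $x,y\in J^+$. Put
$\eta=\varepsilon-\varepsilon'$. Since $\delta\ge a>4d$, we have
$-\delta/2\le e'-e+\eta\le3\delta/2$. So for $x\in J$, the position $y=x+e'-e+\eta$
lies in $J^+$, and $T[x]=T[y]$. This proves the claim.

\smallskip
Suppose that there are $L(L(1))=O(d^4\log^2n)$ matches as in the lemma. Apply the
claim with $h=L(1)$ and $e'=e^+$. On the resulting interval $J$, the word $T$ agrees
with a two-way infinite periodic word. Its least period $q$ satisfies
$q\le\delta+\eta\le3\delta/2$.

Now apply the claim with $h=1$ to $L(1)$ matches in $J$ at mutual distance at least
$\delta/2$. The new value of $\delta$ is at least $a\delta/2\ge2q$, so the new
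intervals have length at least $q$. A shift that preserves $q$ consecutive symbols
of the periodic word preserves the whole word, so it is a multiple of $q$. Thus, for
the new $e$, each of the $a$ matches $e'$ satisfies $e'\equiv e-\eta\pmod q$ for
some $|\eta|\le2d$. As $a>4d+1$, two of them are congruent modulo $q$. They carry
the same symbol, a contradiction.
\qed
\end{proof}

We turn to the proof of Lemma~\ref{lem:next}. Write $w=w_\tau$, and let $K'$ be the
node of $Z$. If $K'$ has only one letter, we output its type. So assume that $K'$ is
quasi-prime. The \emph{word} of a vertex set $B$ is its type, repeated $w(B)$ times.

\medskip\noindent
{\bf The word $T$.} The algorithm does not know the slots. It gives each floating
letter an arbitrary \emph{nominal point} in its gap, distinct from all other points.
The nominal point of a fixed letter is its point. Take the letters of $Z$ of
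positive weight, except the free floating ones. Order them clockwise by nominal
point, starting anywhere, and let $T$ be the concatenation of their words.

We divide $T$ into blocks greedily. The next block is the longest run of letters
whose nominal points lie in the arc of one frame vertex of $Z$ outside $S_Z$. If no
such arc contains the next nominal point, the block is a single letter. The letters
in such an arc form at most two runs of $T$. By the greedy choice, each run meets at
most two blocks, so the arc meets at most four.

Let $Y$ be the first unidentified free letter in $T$, and let $e$ be its first
position. By our assumptions, $Y$ exists and is fixed.

\medskip\noindent
{\bf The word $P$.} A \emph{unit} is an identified fixed letter of $Z$, a piece of
$Z$ with a universal vertex, or a letter of a quasi-prime piece of $Z$. The span of
a unit of the first kind is its point. The units have disjoint spans, none of which
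contains the point of $Y$. Let $P$ be the concatenation of the words of the units,
clockwise from $Y$. Unlisted pieces contribute only empty words. So we can compute
$P$ from the list, after trying the $O(k)$ places of $Y$ in it.

We will show that $e$ is a $d$-match for some $d=O(k)$. By Lemma~\ref{lem:order}, if
a letter $Y'$ of $Z$ is neither free nor contained in $S$, then $Y'\setminus S$ lies
in a unit. Call a unit \emph{good} if it is a fixed letter of $Z$ that is not free
and avoids $S$. Call it \emph{bad} otherwise.

\medskip\noindent
{\bf There are $O(k)$ bad units.} By Lemma~\ref{lem:few}, we need only consider
letters $B$ of quasi-prime pieces. For all but $O(k)$ of them, the span contains no
slot at which a floating letter is placed, no point of a letter meeting $S$, and no
endpoint of an arc of $S\cap F(K')$. For such a $B$, each vertex of $S$ is adjacent
to all or none of $B$. So $B$ is a proper module of $K'$, and it lies in a cell of
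$K'$. If this cell is a letter, then it is fixed and avoids $S$, so it equals $B$,
and $B$ is good. Otherwise $B$ is a clique in the frame. Then it is an atom of $G-S$
but, by (D2), not of $G$. By Lemma~\ref{lem:atoms}, this happens at most $2k$ times.

\medskip\noindent
{\bf Marking.} For each bad unit $B$ in a piece, choose a frame vertex $u_B$ of the
piece with $B\subseteq N[u_B]$. If $B$ is a letter of the piece, any neighbor of $B$
in the piece will do. Otherwise we take a universal frame vertex, as in Rule~2. The
arc $I(u_B)$ contains the point, or the whole gap, of every letter of $Z$ that meets
$B$. We mark the blocks that contain one of the following letters of $T$:
\begin{itemize}
\item a letter whose nominal point lies in some $I(u_B)$;
\item a letter that is free or contained in $S$;
\item the first letter after the span of a bad unit.
\end{itemize}
Since $u_B\notin S$, this marks $O(k)$ blocks. Every unmarked letter is a good unit.

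Let $Y'$ be an unmarked letter before $Y$, and let $\Gamma$ be the open arc going
clockwise from $Y'$ to $Y$. Let $\alpha$ be the total weight of the letters of $T$
with nominal point in $\Gamma$. Let $\beta$ be the total weight of the units with
span in $\Gamma$. Then $T[x]=P[x-e+\alpha-\beta]$ for all positions $x$ of $Y'$.

We claim that $|\alpha-\beta|\le2k$. The free letters counted by $\alpha$ are
identified, by the choice of $Y$. They contribute equally to $\alpha$ and $\beta$,
and we disregard them. The ends of $\Gamma$ lie in no arc $I(u_B)$. Hence a letter
meeting a unit has its nominal point in $\Gamma$ if and only if the span of the unit
is in $\Gamma$.

Take a maximum family of non-touching atoms isomorphic to $\tau$ in each letter
counted by $\alpha$. All but at most $k$ of these atoms avoid $S$, and are therefore
atoms of units counted by $\beta$. So $\beta\ge\alpha-k$. Conversely, take such a
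family in each unit counted by $\beta$. These units are non-touching modules of
$G-S$ whose neighborhoods in $G-S$ are cliques. So we get non-touching atoms of
$G-S$, and by Lemma~\ref{lem:atoms} all but at most $2k$ of them are atoms of $G$.
As $|\tau|\le|Y|<|K'|$, property (D2) shows that each of the latter lies in a letter
of $Z$, and this letter is counted by $\alpha$. So $\alpha\ge\beta-2k$.

Between two consecutive letters of $T$ that are both unmarked, there is no bad unit
and no good unit of positive weight. So they have the same value of $\alpha-\beta$.
This shows that $e$ is a $d$-match for some $d=O(k)$.

\medskip\noindent
{\bf The output.} Compute greedily a maximal set $E$ of $d$-matches that lie in
different blocks and carry different symbols. By Lemma~\ref{lem:words}, we have
$|E|=O(k^4\log^2n)$. For each position in $E$, output its symbol and, if there is
one, the frame vertex that defines its block. By maximality, $e$ shares its symbol
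or its block with a position in $E$. If it shares the symbol, we have output the
type of $Y$. Otherwise the common block has more than one letter, so it is defined
by a frame vertex $u\notin S_Z$ of $Z$. The arc of $u$ contains the point of the
fixed letter $Y$, so $u\in N(Y)$. Since $Y$ is free and $u\in W$, we get $u\in S$.
This proves Lemma~\ref{lem:next}.
\qed

\end{document}
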